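\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sn}[1]{\mathbb S^{#1}}
\newcommand{\FG}{\mathbf F}
\newcommand{\W}{\mathsf W}
\newcommand{\B}{\mathsf B}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\defeq}{:\equiv}
\newcommand{\trunc}[2]{\Vert #2\Vert_{#1}}
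\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Aspherical Presentations of Higher Groups]{Aspherical Presentations of Higher Groups in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In homotopy type theory (HoTT), a set of generators and a set of relators present an $\infty$-group, the loop space of the presentation complex. When there are no relators, Kraus and Altenkirch proved that its fundamental groups are trivial, and W\"arn later proved that it is a set. We treat arbitrary presentations: the presented $\infty$-group is a set if and only if its fundamental groups are trivial, if and only if the Fox Jacobian is injective. More generally, every $2$-dimensional cell complex with trivial second homotopy groups is a $1$-type. The proof is in book HoTT and assumes neither decidable equality, nor choice, nor Whitehead's principle. The dimension is optimal: we construct, in an $\infty$-topos, a $3$-dimensional cell complex which has trivial homotopy groups in all degrees and is not contractible.
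\end{abstract}

\maketitle

\section{Introduction}

In \emph{homotopy type theory} (HoTT)~\cite{book}, a presentation of a group can be read in two ways. We can take a set quotient of the set of words, which gives an ordinary group. We can also regard the generators and relations as the constructors of a \emph{higher inductive type} (HIT) and take its loop space. This gives an \emph{$\infty$-group}, that is, the loop space of a pointed connected type. The second reading has the stronger universal property, since it describes the homomorphisms into all $\infty$-groups.

\begin{definition}\label{def:pres}
For a set $A$, let $\W(A)$ be the HIT with one point and one loop for each $a:A$. Its loop space $\FG(A)$ is the \emph{free $\infty$-group} on $A$. A \emph{presentation} consists of sets $A$ and $R$ and a function $r:R\to\FG(A)$. Its \emph{complex} $\W(A,r)$ is obtained from $\W(A)$ by adding a constructor of type $r(s)=\refl$ for each $s:R$. The \emph{presented $\infty$-group} $\FG(A,r)$ is the loop space of $\W(A,r)$.
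\end{definition}

The set truncation $G\defeq\trunc0{\FG(A,r)}$ is the ordinary group with the given presentation (see e.g.~\cite{CMO}). To ask when the two readings agree is therefore to ask:

\begin{question}\label{q:main}
For which presentations is $\FG(A,r)$ a set?
\end{question}

The question is difficult even for empty $R$, because words have no normal forms unless $A$ has decidable equality. The main theorem of Kraus and Altenkirch~\cite{KA} says that the fundamental groups of $\FG(A)$ are trivial. Kraus and von Raumer~\cite{KvR} extended this to a family of similar statements by means of rewriting. W\"arn~\cite{Warn} then showed that $\FG(A)$ is a set, as a consequence of a theorem on pushouts (Theorem~\ref{thm:warn} below). His theorem also covers presentations which can be assembled by amalgamated products and HNN extensions, such as that of Higman's group~\cite{BdJR}. It is the strongest earlier result on Question~\ref{q:main} that we know of.

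We answer the question for all presentations. Write $\Z[S]$ for the free abelian group on a set $S$. The \emph{Fox derivative} $d:\FG(A)\to\Z[G\times A]$ is determined by $d(a)=(1,a)$ and $d(uv)=d(u)+\bar u\cdot d(v)$, where $\bar u$ is the class of $u$ in $G$. The \emph{Fox Jacobian} is the homomorphism
\[
 \partial_r:\Z[G\times R]\to\Z[G\times A],\qquad (g,s)\mapsto g\cdot d(r(s)).
\]

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every presentation, the following are equivalent:
\begin{enumerate}
\item[(i)] $\FG(A,r)$ is a set;
\item[(ii)] all fundamental groups of $\FG(A,r)$ are trivial;
\item[(iii)] the Fox Jacobian $\partial_r$ is injective.
\end{enumerate}
More generally, every $2$-dimensional cell complex with trivial second homotopy groups is a $1$-type.
\end{restatable}

Here, the cells of a complex are indexed by arbitrary sets (Definition~\ref{def:complex}). Condition (ii) is the kind of conclusion reached in~\cite{KA}, and the theorem says that it implies the full statement whatever the relators are. Condition (iii) belongs to set-level algebra. It is vacuous for empty $R$, where the theorem reduces to W\"arn's result, on which our proof builds. As an application, we show that $\FG(A)$ remains a set if we make generators commute along an arbitrary triangle-free graph (Corollary~\ref{cor:graph}).

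Classically, Theorem~\ref{thm:main} follows from the theorems of Hurewicz and Whitehead, and the latter holds for cell complexes of any dimension. One would therefore like to allow relations between relations as well. Our second result shows that this is impossible.

\begin{restatable}{theorem}{sharpthm}\label{thm:sharp}
There is a Grothendieck $\infty$-topos containing a pointed $3$-dimensional cell complex which is $n$-connected for every $n$ but not contractible. Its loop space is thus an $\infty$-group which has trivial homotopy groups in all degrees and is not a set.
\end{restatable}

To prove Theorem~\ref{thm:main}, we approximate the universal cover by finite complexes. There are two obstacles. First, finite subcomplexes of a contractible $2$-complex are not known to be aspherical even classically; this is Whitehead's asphericity problem (see~\cite{BM}). We use finite \emph{acyclic} complexes instead, which we produce with the towers of infinite cyclic covers of Howie~\cite{Howie}. Second, a colimit over a category of finite complexes involves infinitely many coherences, and it is not known how to express such data in HoTT (see~\cite{Alt}). We avoid this by replacing simplices with acyclic $1$-types, following Kan and Thurston~\cite{KT}. Only finitely many levels of coherence remain, and maps into a simply connected type do not detect the replacement.

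\paragraph*{Setting}
Sections~\ref{sec:complexes} and~\ref{sec:two} take place in the type theory of~\cite{book}, with univalence and HITs and without further axioms. A \emph{finite} set is one that is merely equivalent to some $\{1,\dots,n\}$; no other set is assumed to have decidable equality. Categories and groupoids are strict, i.e.\ their objects form a set. When the goal is a proposition, we tacitly make finitely many choices. Section~\ref{sec:three} constructs a model and uses classical mathematics.

\paragraph*{Outline}
Section~\ref{sec:complexes} collects definitions and elementary facts. Section~\ref{sec:two} proves Theorem~\ref{thm:main} and derives two corollaries. Section~\ref{sec:three} proves Theorem~\ref{thm:sharp}, and Section~\ref{sec:conclusions} mentions some remaining questions.

\section{Cell Complexes and Presented $\infty$-Groups}\label{sec:complexes}

\subsection{Definition and First Properties}

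\begin{definition}\label{def:complex}
A \emph{$0$-complex} is a set. For $d\ge1$, a \emph{$d$-complex}, or $d$-dimensional cell complex, is the pushout of a span $X'\leftarrow S\times\Sn{d-1}\to S$. Here, $X'$ is a $(d-1)$-complex, $S$ is a set, the left map is arbitrary, and the right map is the projection.
\end{definition}

We also call $1$-complexes \emph{graphs}. For a $2$-complex $X$, we write $X_1$ for the underlying graph, $E$ for its set of edges, $R$ for the set of $2$-cells, and $\alpha:R\times\Sn1\to X_1$ for the attaching map.

A map between $1$-types is \emph{faithful} if it is injective on each path set, or equivalently if its fibres are sets. If $g\circ f$ is faithful, then so is $f$.

\begin{theorem}[W\"arn~\cite{Warn}]\label{thm:warn}
Let $U\leftarrow S\to V$ be faithful maps between $1$-types. Then $U\sqcup_S V$ is a $1$-type, and the maps from $U$ and $V$ into it are faithful.
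\end{theorem}

In particular, graphs are $1$-types. We also use that path types and truncations commute with sequential colimits~\cite{SDR}. Hence a sequential colimit of $1$-types along faithful maps is a $1$-type into which each stage maps faithfully.

For a pointed connected type, $H_1$ denotes the abelianised fundamental group. Every loop, wherever it is based, has a well-defined class in $H_1$. For a connected graph, counting edges with signs gives a homomorphism from $H_1$ to $\Z[E]$. If $X$ is a connected $2$-complex, then $X_1$ is connected, and the \emph{boundary map} of $X$ is the composite
\[
 \partial_X:\Z[R]\to H_1(X_1)\to\Z[E],
\]
whose first factor sends $s$ to the class of $\alpha(s,-)$.

A \emph{universal cover} of $X$ is a fibre of $X\to\trunc1X$. It is simply connected and has the same $\pi_2$ as the corresponding component of $X$. It is the total type of a family of sets over $X$, and hence a $2$-complex by the flattening lemma. Clearly, $X$ is a $1$-type exactly if its universal covers are contractible. The universal cover of $\W(A,r)$ has the sets of cells $G$, $G\times A$ and $G\times R$. Its boundary map is $\partial_r$, since $d(u)$ counts the edges in the lift of $u$ which starts at $1$.

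We need two facts about free groups of finite rank. Their finitely generated subgroups are free of finite rank, and a surjection between two of them of equal rank is an isomorphism. Both follow from Nielsen's reduction algorithm~\cite[Chp~I.2]{LS} and are constructive. For arbitrary sets of generators, we have:

\begin{lemma}\label{lem:finitary}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f:S\to R$ be a map from a finite set to a set, and let $p$ be a prime. If $\Fp[S]\to\Fp[R]$ kills a nonzero element, then $f$ merely identifies two distinct elements.
\item[(b)] A homomorphism from a finitely presented group to the fundamental group of a graph merely factors through a surjection onto a free group of finite rank.
\item[(c)] For a connected graph, the map $H_1\to\Z[E]$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Every set is the filtered colimit, in the category of sets, of the finite sets mapping to it. The same holds for pointed graphs, regarded as pairs of sets. Free modules preserve such colimits, since an element or an equation involves only finitely many generators and equalities. So do fundamental groups of graphs, which consist of edge paths modulo backtracking by the van Kampen theorem~\cite[Chp~8.7]{book}.

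In (a), the element therefore already vanishes in $\Fp[S']$ for some factorisation $S\to S'\to R$ with $S'$ finite. The map $S\to S'$ is not injective, and a finite search finds the two elements. In (b), the homomorphism factors through the fundamental group of a finite graph, and we take its image there. Claim (c) holds for finite graphs and passes to filtered colimits.
\end{proof}

The next lemma is the part of the Hurewicz theorem that we need.

\begin{lemma}\label{lem:hurewicz}
If a $2$-complex $X$ is $2$-connected, then $\partial_X$ is injective.
\end{lemma}
\begin{proof}
Write $K_n$ for the Eilenberg--MacLane space $K(\Z[R],n)$~\cite{LF}, so that $K_1\simeq\Omega K_2$. Let $\gamma_s:\Sn1\to K_1$ be the loop given by $s:R$. Define $\chi:X\to K_2$ to be constant at the base point on $X_1$ and on $R$, using $\gamma$ as the homotopy over $R\times\Sn1$.

Since $X$ is $2$-connected and $K_2$ is a connected $2$-type, $\chi$ is merely null-homotopic. A null-homotopy consists of $\lambda:X_1\to K_1$, $\mu:R\to K_1$, and equalities $\lambda(\alpha(s,t))=\gamma_s(t)\cdot\mu(s)$. As $\mu(s)$ is merely equal to $\refl$, the map $\lambda_*:H_1(X_1)\to\Z[R]$ sends the class of $\alpha(s,-)$ to $s$. Thus the first factor of $\partial_X$ is injective. The second is injective by Lemma~\ref{lem:finitary}(c).
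\end{proof}

\subsection{Maps into a Simply Connected Type}\label{subsec:Y}

Until the end of Section~\ref{sec:two}, we fix a simply connected type $Y$. We call a map $U\to V$ a \emph{$Y$-equivalence} if $(V\to Y)\to(U\to Y)$ is an equivalence. We call $U$ \emph{$Y$-trivial} if $U\to\mathbf 1$ is a $Y$-equivalence. If $Y$ itself is $Y$-trivial, then its identity map is constant, so $Y$ is contractible.

The functor $(-\to Y)$ turns colimits into limits. Therefore, $Y$-equivalences satisfy two-out-of-three and are stable under pushout and countable composition. Levelwise $Y$-equivalences induce $Y$-equivalences on $\Sigma$-types over a fixed base, on pushouts, and on sequential colimits. In particular, a map with $Y$-trivial fibres is a $Y$-equivalence. Similarly, a sequential colimit is $Y$-trivial if each transition map comes with a factorisation through a $Y$-trivial type.

The following argument is adapted from~\cite[Sec~7]{BdJR}.

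\begin{lemma}\label{lem:unimodular}
Consider a presentation with $n$ generators and $n$ relators, where $n:\N$, whose matrix of exponent sums is invertible over $\Z$. Its complex $U$ is $Y$-trivial.
\end{lemma}
\begin{proof}
It suffices to show that evaluation at the base point, $(U\to Y)\to Y$, is an equivalence. Its fibre over $y$ is a fibre of the map $w:\Omega(Y,y)^n\to\Omega(Y,y)^n$ which evaluates the relators. By the Eckmann--Hilton argument, $\Omega w$ evaluates the same words in $\Omega^2(Y,y)$, where composition is commutative. Hence $\Omega w$ is homotopic to multiplication by the matrix of exponent sums, and the inverse matrix provides an inverse. Since $\Omega(Y,y)^n$ is connected, $w$ is an equivalence.
\end{proof}

The lemma applies to the \emph{Higman type} $H$, the complex of the presentation
\[
 \langle\, a,b,c,d \mid a=[d,a],\ b=[a,b],\ c=[b,c],\ d=[c,d]\,\rangle .
\]
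By~\cite[Thm~7.7]{BdJR}, $H$ is a $1$-type in which the generators have infinite order. We thus have a $Y$-trivial $1$-type $H$ with a faithful map $\Sn1\to H$.

\section{Asphericity in Dimension Two}\label{sec:two}

We first define what it means for the nerve of a category to be trivial, and prove the usual criteria for this. We then apply these criteria to the category of finite acyclic approximations of a $2$-complex.

\subsection{A $1$-truncated substitute for geometric realisation}

The set of \emph{colours} consists of two copies $I$ and $I'$ of $\Z$ and one further element $\infty$. A \emph{shape} is a nonempty finite set of colours. We enumerate the shapes as $\sigma_0,\sigma_1,\dots$, in such a way that each comes after its proper subsets.

\begin{definition}
A \emph{coloured complex} $K$ is a presheaf of sets on the poset of shapes. We call $x:K(\sigma)$ a \emph{simplex} of shape $\sigma$, and write $x|\tau$ for its restriction to $\tau\subseteq\sigma$. An \emph{inclusion} $K\subseteq K'$ is a map whose components are injections with decidable image.
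\end{definition}

We write $\Delta$ for the terminal coloured complex. Its subcomplex $\Delta^\sigma$ consists of the shapes contained in $\sigma$, and $\partial\Delta^\sigma$ of those properly contained in $\sigma$. We write $K_{<k}$ for the part of $K$ with shapes among $\sigma_0,\dots,\sigma_{k-1}$. If $K$ and $L$ use disjoint sets of colours, their \emph{join} $K*L$ consists of the simplices of $K$, those of $L$, and the pairs of one of each.

A \emph{system} $C$ consists of $1$-types $C_\sigma$, maps $c_{\tau\sigma}:C_\tau\to C_\sigma$ for $\tau\subsetneq\sigma$, and homotopies $c_{\tau\sigma}\circ c_{\upsilon\tau}\sim c_{\upsilon\sigma}$ which satisfy the associativity equation for each chain of four shapes. This equation is a proposition, so no further coherence is needed. Given $C$, we define $T(K)$ to be the colimit \emph{in $1$-types} of the $C_\sigma$ over the poset of simplices of $K$. Explicitly, $T(K)$ is the $1$-truncated HIT for which a map into a $1$-type $U$ consists of:
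\begin{itemize}
\item maps $u_x:C_\sigma\to U$ for $x:K(\sigma)$;
\item homotopies $u_x\circ c_{\tau\sigma}\sim u_{x|\tau}$ for $\tau\subsetneq\sigma$;
\item for $\upsilon\subsetneq\tau\subsetneq\sigma$, an equality between the two resulting homotopies from $u_x\circ c_{\tau\sigma}\circ c_{\upsilon\tau}$ to $u_{x|\upsilon}$.
\end{itemize}
Comparing universal properties gives the following facts.
\begin{enumerate}
\item[(T1)] $T$ is a pseudofunctor. It preserves set-indexed sums and unions of sequences of inclusions, and $T(\Delta^\sigma)\simeq C_\sigma$.
\item[(T2)] If $K'$ is obtained from $K$ by adding a set $S$ of simplices of a single shape $\sigma$, then $T(K')$ is the $1$-truncation of the pushout of
\[
 T(K)\leftarrow S\times T(\partial\Delta^\sigma)\to S\times T(\Delta^\sigma).
\]
\item[(T3)] $T(K_{<k})$ involves only the part of $C$ on $\sigma_0,\dots,\sigma_{k-1}$. To extend such a partial system to $\sigma_k$ is to give a $1$-type $C_{\sigma_k}$ and a map $T(\partial\Delta^{\sigma_k})\to C_{\sigma_k}$.
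\end{enumerate}
Every inclusion $K\subseteq K'$ is a countable composite of steps as in (T2), passing through the complexes $K\cup K'_{<k}$.

We now choose $C$ so that the truncation in (T2) does nothing. The construction is that of Maunder~\cite{Maunder} and Baumslag, Dyer and Heller~\cite{BDH}, with Theorem~\ref{thm:warn} taking the place of normal forms.

\begin{proposition}\label{prop:KT}
There is a system $C$ such that every $C_\sigma$ is $Y$-trivial and $T$ sends pushouts along inclusions to pushouts of types.
\end{proposition}
\begin{proof}
Write $T_k\defeq T(\Delta_{<k})$. By recursion on $k$, we construct the system on $\sigma_0,\dots,\sigma_{k-1}$, a $Y$-trivial $1$-type $D_k$, and a faithful map $T_k\to D_k$, such that
\begin{equation}\label{eq:faithful}
 T(\partial\Delta^{\sigma_j})\to T_k \quad\text{is faithful for all } j<k.
\end{equation}
We start with $T_0=\mathbf 0$ and $D_0\defeq\mathbf 1$.

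Suppose that stage $k$ is given. If $K=K_{<k}$ and $j<k$, then $T$ sends every map $\partial\Delta^{\sigma_j}\to K$ to a faithful map, because the composite with $T(K)\to T_k$ is faithful. For such complexes, both legs in (T2) are therefore faithful. By Theorem~\ref{thm:warn}, the truncation in (T2) is superfluous, and $T$ sends inclusions between such complexes to faithful maps.

In particular, $S\defeq T(\partial\Delta^{\sigma_k})$ maps faithfully to $T_k$. We extend the system by $C_{\sigma_k}\defeq D_k$, using the faithful composite $i:S\to T_k\to D_k$. Then $T_{k+1}\simeq T_k\sqcup_S D_k$, and both $T_k$ and $D_k$ map faithfully into it. This gives \eqref{eq:faithful} for $k+1$.

It remains to find $D_{k+1}$. Let $D'$ be the pushout of the faithful maps
\[
 T_{k+1}\leftarrow T_k+D_k\to D_k .
\]
By Theorem~\ref{thm:warn}, $D'$ is a $1$-type and $T_{k+1}\to D'$ is faithful. A map out of $D'$ amounts to a map $u$ out of $D_k$ together with a homotopy $u\circ i\sim u\circ i$. Hence $D'\simeq D_k\sqcup_S(S\times\Sn1)$, and the same theorem shows that $S\times\Sn1\to D'$ is faithful. We set
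\[
 D_{k+1}\defeq D'\sqcup_{S\times\Sn1}(S\times H)\;\simeq\;D_k\sqcup_S(S\times H).
\]
By the first description, $D_{k+1}$ is a $1$-type into which $D'$, and thus $T_{k+1}$, maps faithfully. By the second, $D_k\to D_{k+1}$ is a pushout of the $Y$-equivalence $S\to S\times H$, so $D_{k+1}$ is $Y$-trivial. This completes the recursion.

The type $T(\Delta)$ is the colimit of the $T_k$ along faithful maps, so every $T(\partial\Delta^\sigma)\to T(\Delta)$ is faithful. As above, it follows that the truncation in (T2) is superfluous for all complexes. By pushout pasting, $T$ preserves pushouts along inclusions which add simplices of a single shape. The general case follows by composition and sequential colimits.
\end{proof}

We fix this system. A map of coloured complexes is a \emph{weak equivalence} if $T$ sends it to a $Y$-equivalence, and $K$ is \emph{trivial} if $T(K)$ is $Y$-trivial. Thus each $\Delta^\sigma$ is trivial. By Proposition~\ref{prop:KT} and Section~\ref{subsec:Y}, the inclusions which are weak equivalences are closed under set-indexed sums, pushouts and countable composition.

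\begin{lemma}\label{lem:cone}
If $L$ does not use the colours of $\sigma$, then $\Delta^\sigma*L$ is trivial.
\end{lemma}
\begin{proof}
We show that $\Delta^\sigma*L_{<k}$ is trivial by induction on $k$, for all $L$ at once, and then take the union. For $k=0$, the complex is $\Delta^\sigma$. If $\sigma_k$ meets $\sigma$, nothing is added in the next step. Otherwise, the next step is a pushout of a sum, indexed by $L(\sigma_k)$, of copies of $\Delta^\sigma*\partial\Delta^{\sigma_k}\subseteq\Delta^{\sigma\cup\sigma_k}$. Both sides are trivial, the left one by the induction hypothesis.
\end{proof}

Let us divide the colours into the two classes $I+\{\infty\}$ and $I'$. For a coloured complex $J$, let $J_1$ and $J_2$ be the parts which use only the first class and only the second class, respectively. The \emph{link} $J_x$ of $x:J_1(\sigma)$ uses only the second class; its simplices of shape $\tau$ are the $y:J(\sigma\cup\tau)$ with $y|\sigma=x$. Links of simplices of $J_2$ are defined symmetrically.

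\begin{lemma}\label{lem:link}
If all simplices of $J_1$ have trivial links, then $J_2\subseteq J$ is a weak equivalence, and symmetrically. Consequently, if all links on both sides are trivial, then $J_1$ is trivial exactly if $J_2$ is.
\end{lemma}
\begin{proof}
Let $J^k$ consist of the simplices whose colours in the first class form the empty set or one of $\sigma_0,\dots,\sigma_{k-1}$. Then $J^0=J_2$, and $J$ is the union of the $J^k$. We show by induction on $k$, for all $J$ satisfying the hypothesis, that $J^0\subseteq J^k$ is a weak equivalence.

If $\sigma_k$ is not contained in the first class, then $J^{k+1}=J^k$. Otherwise, $J^k\subseteq J^{k+1}$ is a pushout of the sum, over $x:J(\sigma_k)$, of the inclusions
\[
 \partial\Delta^{\sigma_k}*J_x\subseteq\Delta^{\sigma_k}*J_x .
\]
The right side is trivial by Lemma~\ref{lem:cone}. The left side equals its own $k$-th stage. Its second part is $J_x$, and so is the link of each simplex of its first part. It is therefore trivial by the induction hypothesis.
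\end{proof}

\subsection{Trivial categories}

The \emph{nerve} $N\cC$ of a category $\cC$ is the following coloured complex, a variant of a construction of Segal~\cite{Segal}. It uses only the colours in $I$, and a simplex of shape $\sigma\subseteq I$ is a functor from the linear order $\sigma$ to $\cC$. We define $N'\cC$ in the same way, using $I'$.

\begin{lemma}\label{lem:terminal}
If $\cC$ has a terminal or an initial object, then $N\cC$ and $N'\cC$ are trivial.
\end{lemma}
\begin{proof}
Let $K^n$ be the part of the nerve with colours in $[-n,n]$. By appending the terminal object to a chain, we factor $K^n\subseteq K^{n+1}$ through $K^n*\Delta^{\{n+1\}}$, which is trivial. Hence the union is trivial. For an initial object, we use the colour $-n-1$ instead.
\end{proof}

We can now repeat the proof of Quillen's Theorem~A~\cite{Quillen}. We call $\cC$ \emph{trivial} if $N\cC$ is trivial.

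\begin{lemma}\label{lem:A}
A category $\cC$ is trivial exactly if $N'\cC$ is trivial. Moreover, let $f:\cC\to\cD$ be a functor such that all comma categories $d/f$ are trivial, or all $f/d$ are trivial. Then $\cC$ is trivial exactly if $\cD$ is.
\end{lemma}
\begin{proof}
Given $f$, define $J$ with $J_1=N\cD$ and $J_2=N'\cC$. A simplex which uses both $I$ and $I'$ consists of chains $d_0\to\dots\to d_j$ and $c_0\to\dots\to c_k$ together with an arrow $d_j\to f(c_0)$. Restriction is given by composition. The link of a chain in $\cD$ is $N'(d_j/f)$. The link of a chain in $\cC$ is $N(\cD/f(c_0))$, which is trivial by Lemma~\ref{lem:terminal}.

For $f=\mathsf{id}$, Lemmas~\ref{lem:link} and~\ref{lem:terminal} give the first claim. The claim for $d/f$ then follows from Lemma~\ref{lem:link}. For $f/d$, we use arrows $f(c_k)\to d_0$ instead.
\end{proof}

\begin{corollary}\label{cor:cospan}
Let $c_0$ be an object of $\cC$. If, for every object $c$, the category of cospans $c\to\bullet\leftarrow c_0$ is trivial, then $\cC$ is trivial.
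\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:A} to $c_0/\cC\to\cC$.
\end{proof}

A preorder is \emph{directed} if it is merely inhabited and any two elements merely have an upper bound.

\begin{lemma}\label{lem:directed}
Let $\cQ$ be a directed preorder with a function $\rho:\cQ\to\N$ such that $q\le q'$ implies $\rho(q')<\rho(q)$ or $q'\le q$. Then $\cQ$ is trivial.
\end{lemma}
\begin{proof}
We pick $q_0:\cQ$ and use strong induction on $\rho(q_0)$, for all such preorders at once. By Corollary~\ref{cor:cospan}, it suffices to show for each $q$ that the preorder $U$ of upper bounds of $q$ and $q_0$ is trivial. It is directed, so we may pick $u:U$. If $\rho(u)<\rho(q_0)$, the induction hypothesis applies to $U$. Otherwise, $q\le u\le q_0$, and $q_0$ is an initial object of $U$.
\end{proof}

For a groupoid $M$, let $\B M$ be the associated $1$-type, i.e.\ the type of objects of its Rezk completion~\cite[Chp~9.9]{book}. The objects of $M$ surject onto $\B M$, and the paths between them are the arrows of $M$.

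\begin{lemma}\label{lem:groupoid}
There is a $Y$-equivalence $\varepsilon:T(NM)\to\B M$, natural in $M$.
\end{lemma}
\begin{proof}
For a chain $x$, let $u_x$ be constant at its last object. The arrows of the chain provide the required homotopies and equations, and this defines $\varepsilon$.

Let $v$ be an object. A map from the fibre of $\varepsilon$ over $v$ to a $1$-type $U$ is a dependent function $(t:T(NM))\to(\varepsilon(t)=v)\to U$. By the induction principle of $T(NM)$, it is given by the data listed before (T1), indexed by chains together with an arrow from their last object to $v$. The fibre is therefore $T(N(M/v))$, which is $Y$-trivial by Lemma~\ref{lem:terminal}.
\end{proof}

\subsection{Finite acyclic approximations}

The attaching loops of a $2$-complex do not come with chosen edge paths. We therefore describe $2$-complexes by groupoids.

\begin{definition}
A \emph{marked groupoid} is a groupoid $M$ with an automorphism $\omega_v$, the \emph{mark}, at each object $v$. Morphisms are functors which preserve the marks. The \emph{realisation} $|M|$ is the pushout of $\B M\leftarrow\Ob(M)\times\Sn1\to\Ob(M)$, where the left map is given by the marks.
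\end{definition}

Let $M$ be connected, which includes being merely inhabited. We write $H_1(M)$ for its abelianised vertex group. The marks give a natural homomorphism
\[
 \delta_M:\Z[\Ob(M)]\to H_1(M).
\]
The following terms all presuppose connectedness. We say that $M$ is
\begin{itemize}
\item \emph{perfect} if $\delta_M$ is surjective;
\item \emph{independent} if $\delta_M\otimes\Fp$ is injective for every prime $p$;
\item \emph{free} if it has finitely many objects and its vertex group is free of finite rank;
\item \emph{acyclic} if it is free and $\delta_M$ is bijective;
\item \emph{admissible} if it is independent and its vertex group is the fundamental group of a graph.
\end{itemize}
An acyclic marked groupoid is admissible. Its rank is its number of objects, and its realisation is $Y$-trivial by Lemma~\ref{lem:unimodular}.

A marked groupoid is \emph{finitely presented} if its underlying groupoid is given by finitely many objects, generating arrows and relations. Finitely presented marked groupoids are closed under pushouts, which are computed in groupoids. A morphism $P\to Z$ is a \emph{quotient} if it is surjective on objects and the images of the arrows of $P$ generate $Z$. Quotients are epimorphisms. A quotient which is bijective on objects is surjective on vertex groups, since arrows with composable images are then composable.

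Let $\varphi$ be a functor from a groupoid to an abelian group. A \emph{potential} for $\varphi$ is a function $h$ on objects such that $\varphi(g)=h(v)-h(u)$ for all $g:u\to v$. Suppose that $P$ is connected and has finitely many objects. Choosing an arrow from a base object to every object shows that each homomorphism out of $H_1(P)$ extends to such a functor, and that a functor which kills all loops has a potential. Hence $P$ is perfect exactly if every functor from $P$ to an abelian group which kills the marks merely has a potential.

\begin{lemma}\label{lem:perfect}
Let $Z\leftarrow P\to Z'$ be a span of finitely presented marked groupoids. If $P$ is connected and $Z$, $Z'$ are perfect, then $Z\sqcup_PZ'$ is perfect.
\end{lemma}
\begin{proof}
The pushout is connected. A functor from it to an abelian group which kills the marks has potentials on $Z$ and on $Z'$. On the connected groupoid $P$, these differ by a constant. After subtracting this constant from one of them, they combine to a potential on the pushout.
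\end{proof}

\begin{lemma}\label{lem:merge}
Let $M$ be admissible, and let $P$ be connected and finitely presented. Every morphism $P\to M$ merely factors through a free and independent quotient of $P$.
\end{lemma}
\begin{proof}
We use induction on the number of objects of $P$. By Lemma~\ref{lem:finitary}(b), we can divide the vertex group of $P$ by a normal subgroup which dies in $M$, so that it becomes free of finite rank. This does not change the objects, so we may assume that $P$ is free.

Now $\delta_P$ is an integer matrix. Its Smith normal form either shows that $P$ is independent, or provides a prime $p$ and a nonzero element of the kernel of $\delta_P\otimes\Fp$. In the second case, this element vanishes in $\Fp[\Ob(M)]$, because $M$ is independent. By Lemma~\ref{lem:finitary}(a), two distinct objects of $P$ have the same image in $M$. We identify these objects and their marks, and apply the induction hypothesis.
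\end{proof}

Identifying two objects creates a new loop and may destroy perfectness. The next lemma repairs this. Its proof is the tower argument of~\cite{Howie}, together with an observation on infinite cyclic covers which goes back to Adams~\cite{Adams55}.

\begin{lemma}\label{lem:tower}
Let $M$ be admissible, and let $P$ be perfect and finitely presented. Every morphism $P\to M$ merely factors through an acyclic quotient of $P$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:merge} gives a factorisation through a free and independent quotient $q:P\to Z$. We show that $Z$ is acyclic, or else $q$ factors through a free and independent quotient with more objects than $Z$. This suffices, since no quotient has more objects than $P$.

By independence, $\delta_Z$ is injective with a free cokernel of finite rank. If this rank is zero, $Z$ is acyclic. Otherwise, there is a functor $\varphi:Z\to\Z$ which kills the marks and is surjective on vertex groups. Let $\tilde Z$ have the objects $\Ob(Z)\times\Z$. Its arrows $(u,m)\to(v,n)$ are the arrows $g:u\to v$ with $\varphi(g)=n-m$, and its marks are those of $Z$. This is a connected marked groupoid over $Z$.

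We claim that $\tilde Z$ is independent. The groupoid $Z$ is free on a finite graph, with edge set $E$, and $H_1(Z)$ is a direct summand of $\Z[E]$. For each prime $p$, the matrix $D:\Fp[\Ob(Z)]\to\Fp[E]$ which counts the edges in the marks is therefore injective. Counting lifted edges gives a map $H_1(\tilde Z)\otimes\Fp\to\Fp[E\times\Z]$. Its composite with $\delta_{\tilde Z}\otimes\Fp$ is a matrix $\tilde D$ over $\Fp[t,t^{-1}]$ which specialises to $D$ at $t=1$. A nonzero vector in the kernel of $\tilde D$, divided by the largest possible power of $t-1$, would specialise to a nonzero vector in the kernel of $D$. Hence $\tilde D$ is injective, and the claim follows.

As $P$ is perfect, $\varphi\circ q$ has a potential $h$, and $v\mapsto(q(v),h(v))$ lifts $q$ to $\tilde Z$. Let $Z'\subseteq\tilde Z$ be the subgroupoid generated by the image. It is a connected quotient of $P$ with finitely many objects. Its vertex group is a finitely generated subgroup of that of $Z$, so $Z'$ is free. It is independent, because $\tilde Z$ is independent and the inclusion is injective on objects.

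Finally, $Z'\to Z$ is a quotient. It is not surjective on vertex groups, since $\varphi$ kills all loops of $Z'$. It is therefore not bijective on objects, and $Z'$ has more objects than $Z$.
\end{proof}

In the categories that follow, a finitely presented marked groupoid is given by a finite presentation, so that the objects form a set. For a morphism $P\to M$, let $\cQ(P\to M)$ be the category of its factorisations $P\to Z\to M$ through acyclic quotients of $P$.

\begin{lemma}\label{lem:quotients}
Under the assumptions of Lemma~\ref{lem:tower}, $\cQ(P\to M)$ is trivial.
\end{lemma}
\begin{proof}
The category is a preorder, since quotients are epimorphisms. It is merely inhabited by Lemma~\ref{lem:tower}. Given two elements $Z$ and $Z'$, the pushout $Z\sqcup_PZ'$ is a quotient of $P$, and it is perfect by Lemma~\ref{lem:perfect}. Applying Lemma~\ref{lem:tower} to it gives an upper bound, so the preorder is directed.

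Let $\rho(Z)$ be the number of objects of $Z$. Any arrow $Z\to Z'$ of the preorder is a quotient, so $\rho(Z')\le\rho(Z)$. In the case of equality, the arrow is bijective on objects, and on vertex groups it is a surjection between free groups of rank $\rho(Z)$. It is then an isomorphism. Thus Lemma~\ref{lem:directed} applies.
\end{proof}

\subsection{From the approximations to the complex}

Let $\cX$ be an admissible marked groupoid in which every loop is merely a product of conjugates of marks and their inverses. Let $\cA$ be the category of acyclic marked groupoids over $\cX$. For a finitely presented $P$ over $\cX$, we write $P/\cA$ for the category of all factorisations $P\to Z\to\cX$ with $Z$ acyclic.

\begin{lemma}\label{lem:under}
For every finitely presented $P$ over $\cX$, the category $P/\cA$ is trivial. In particular, taking $P$ to be empty, $\cA$ is trivial.
\end{lemma}
\begin{proof}
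We first show that $P/\cA$ is merely inhabited. Since $\cX$ is connected, we can make $P$ connected by adjoining finitely many objects and arrows over $\cX$. For each of the finitely many generators $g$ of the resulting vertex group, write its image in $\cX$ as a product of terms $u_i^{-1}\omega_{v_i}^{\pm1}u_i$. For each term, adjoin a new object over $v_i$, with its mark, and a new arrow over $u_i$ from the base object to it. Then impose the relation that $g$ equals the corresponding product. The new vertex group is generated by conjugates of marks. The result is thus perfect, and Lemma~\ref{lem:tower} applies.

Suppose now that $P$ is perfect, and consider the inclusion $f:\cQ(P\to\cX)\to P/\cA$. For an object $P\to Z\to\cX$, the comma category $f/Z$ is $\cQ(P\to Z)$. Both $Z$ and $\cX$ are admissible, so $P/\cA$ is trivial by Lemmas~\ref{lem:quotients} and~\ref{lem:A}.

For general $P$, the category of cospans from $Z$ and $Z'$ in $P/\cA$ is $(Z\sqcup_PZ')/\cA$. We apply Corollary~\ref{cor:cospan} three times, each time reducing to the preceding case:
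\begin{itemize}
\item if $P$ is connected, then $Z\sqcup_PZ'$ is perfect by Lemma~\ref{lem:perfect};
\item if $P$ has an object, then $Z\sqcup_PZ'$ is connected;
\item for any $P$, the pushout $Z\sqcup_PZ'$ has an object.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:assemble}
The realisation $|\cX|$ is $Y$-trivial.
\end{lemma}
\begin{proof}
Regard $\Z$ as a groupoid with one object, so that $\B\Z\simeq\Sn1$. For a marked groupoid $M$, let $K(M)$ be the pushout of
\[
 NM\leftarrow\Ob(M)\times N\Z\;\subseteq\;\Ob(M)\times\bigl(N\Z*\Delta^{\{\infty\}}\bigr),
\]
where the left map is given by the marks. This is functorial in $M$. Proposition~\ref{prop:KT} and Lemmas~\ref{lem:cone} and~\ref{lem:groupoid} give a $Y$-equivalence $T(K(M))\to|M|$. Hence $K(Z)$ is trivial for acyclic $Z$, and we have to show that $K(\cX)$ is trivial.

Define $J$ with $J_1=K(\cX)$ and $J_2=N'\cA$. A simplex which uses both classes of colours is a chain $Z_0\to\dots\to Z_k$ in $\cA$ together with a simplex of $K(Z_0)$. When a restriction removes the beginning of the chain, this simplex is pushed forward along the chain. When the whole chain is removed, it is pushed forward to $K(\cX)$.

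The link of a chain is $K(Z_0)$, which is trivial. A simplex $x$ of $K(\cX)$ which does not use the colour $\infty$ is a chain of arrows in $\cX$. In this case, let $P_x$ be the marked groupoid freely generated by a chain of that length. A simplex $x$ which uses $\infty$ is an object of $\cX$ together with a simplex of $N\Z*\Delta^{\{\infty\}}$. In this case, let $P_x$ be freely generated by one object. In both cases, $P_x$ is finitely presented and lies over $\cX$, and lifts of $x$ to $K(Z)$ correspond naturally to morphisms $P_x\to Z$ over $\cX$. The link of $x$ is therefore $N'(P_x/\cA)$, which is trivial by Lemma~\ref{lem:under}.

Since $\cA$ is trivial as well, Lemma~\ref{lem:link} shows that $K(\cX)$ is trivial.
\end{proof}

\begin{proposition}\label{prop:contractible}
A simply connected $2$-complex $X$ with injective boundary map is contractible.
\end{proposition}
\begin{proof}
Pick a vertex, and attach a new loop at it together with a disc along this loop. This changes neither the type $X$ nor the injectivity of $\partial_X$, so we may assume that $R$ is inhabited.

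Let $\cX$ have the objects $R$. Its arrows from $s$ to $s'$ are the paths $\alpha(s,\mathsf{base})=\alpha(s',\mathsf{base})$ in $X_1$, and its marks are the attaching loops. As $X_1$ is a connected $1$-type, we have $\B\cX\simeq X_1$, and hence $|\cX|\simeq X$.

By the van Kampen theorem, $\pi_1(X)$ is the quotient of $\pi_1(X_1)$ by the normal closure of the marks. As it is trivial, every loop of $\cX$ is merely a product of conjugates of marks and their inverses. In particular, $\delta_\cX$ is surjective. It is also injective, being the first factor of $\partial_X$. It is thus an isomorphism and remains one modulo every prime, so $\cX$ is admissible. Lemma~\ref{lem:assemble}, applied with $Y\defeq X$, shows that $X$ is $X$-trivial and hence contractible.
\end{proof}

The main result follows.

\mainthm*
\begin{proof}
Let $X$ be a $2$-complex with trivial second homotopy groups. Its universal covers are $2$-connected $2$-complexes. They are contractible by Lemma~\ref{lem:hurewicz} and Proposition~\ref{prop:contractible}, so $X$ is a $1$-type.

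For a presentation, (i) clearly implies (ii). If (ii) holds, then the universal cover of $\W(A,r)$ is $2$-connected, and Lemma~\ref{lem:hurewicz} gives (iii). If (iii) holds, then this cover is contractible by Proposition~\ref{prop:contractible}. The connected type $\W(A,r)$ is then a $1$-type, which is (i).
\end{proof}

We call a presentation \emph{aspherical} if it satisfies these conditions. Condition (iii) allows us to pass from finite presentations to arbitrary ones. A \emph{map} of presentations is a pair of functions, on generators and on relators, which is compatible with the functions $r$.

\begin{corollary}\label{cor:local}
Suppose that every map from a finite presentation to $(A,R,r)$ merely factors through a finite aspherical presentation. Then $\FG(A,r)$ is a set.
\end{corollary}
\begin{proof}
As in Lemma~\ref{lem:finitary}, the presentation is the filtered colimit of the finite presentations mapping to it, and the Jacobian commutes with this colimit. An element of its kernel thus comes from the kernel for some finite presentation. By assumption, it then comes from the kernel for an aspherical one, so it is zero.
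\end{proof}

For a finite presentation, (iii) is a $\Pi^0_2$ sentence of arithmetic. Peano arithmetic is conservative over Heyting arithmetic for such sentences, so classical proofs in the former may be used to check the hypothesis of the corollary. In the following example, we check it directly.

\begin{corollary}\label{cor:graph}
Let $A$ be a set, and let $R\subseteq A\times A$ be an asymmetric relation whose symmetric closure contains no triangle. The $\infty$-group with the generators $A$ and the relators $[a,b]$, for $(a,b):R$, is a set.
\end{corollary}
\begin{proof}
Consider a map from a finite presentation. After adding and identifying finitely many generators over $A$, each of its relators is the commutator of a pair lying over the corresponding element of $R$. The map therefore factors through the commutator presentation of a decidable relation on a finite set. This relation maps into $R$, so it is again asymmetric and triangle-free. By Corollary~\ref{cor:local}, we may thus assume that $A$ and $R$ are finite.

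We use induction on the size of $A$. Let $a$ be a generator and $L$ the set of its neighbours, and let $U$ be the complex of the presentation without $a$. The whole complex is $U\sqcup_{\W(L)}(\W(L)\times\Sn1)$. No two elements of $L$ are adjacent, so killing all other generators gives a retraction of $\W(L)\to U$. Both legs are therefore faithful, and Theorem~\ref{thm:warn} applies.
\end{proof}

\section{A Counterexample in Dimension Three}\label{sec:three}

The counterexample is a telescope of maps each of which is merely null-homotopic. We begin with an observation inside type theory.

\begin{lemma}\label{lem:telescope}
Let $B_n$ be a sequence of pointed sets. Let $f_n:\Sigma^2B_n\to\Sigma^2B_{n+1}$ be pointed maps, each merely equal to the constant map. Their sequential colimit is equivalent to a $3$-complex, and it is $m$-connected for every $m$.
\end{lemma}
\begin{proof}
The colimit is connected, and its homotopy groups are colimits along zero maps~\cite{SDR}. This proves the second claim.

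The type $\Sigma^2B_n\simeq\Sn1*B_n$ has one vertex, one loop, and one disc along this loop for each element of $B_n$. The disc of the base point gives a null-homotopy of the loop. Using it, we may replace $f_n$ by a homotopic map which sends the vertex to the vertex and the loop to $\refl$. The colimit is generated by maps $\iota_n$ out of the $\Sigma^2B_n$ and homotopies $\iota_n\sim\iota_{n+1}\circ f_n$. By the induction principle of $\Sigma^2B_n$, such a homotopy amounts to an edge, a $2$-cell attached to the graph, and a $3$-cell for each element of $B_n$.
\end{proof}

From now on, we reason classically about the $\infty$-category $\mathcal S$ of spaces. Let $K(1)$ be the first Morava $K$-theory at the prime $3$; it satisfies the K\"unneth formula. We need a family of null-homotopic maps which is detected by $K(1)$. The idea is that a diagram of sets can have a high-dimensional sphere as its colimit.

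\begin{lemma}\label{lem:family}
There are a finite poset $\Lambda$, a number $k\ge1$, a functor $B$ from $\Lambda$ to pointed sets, and maps
\[
 f:\Sn2\to B\wedge\Sn2,\qquad e:B\to\Sn k
\]
in $\mathrm{Fun}(\Lambda,\mathcal S_*)$, where the spheres are constant diagrams, such that:
\begin{enumerate}
\item[(a)] $f$ is null-homotopic at each element of $\Lambda$;
\item[(b)] the map $g:|\Lambda|_+\wedge\Sn2\to\Sn{k+2}$ corresponding to $(e\wedge\Sn2)\circ f$ is surjective on reduced $K(1)$-homology, where $|\Lambda|$ is the classifying space of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the Moore space $\Sn{k+1}\cup_3e^{k+2}$. For large $k$, Adams~\cite[Thm~1.7]{Adams66} constructs a map $\Sigma^4V\to V$ which is an isomorphism in complex $K$-theory, and hence in $K(1)$-homology. Its composite $g_0:\Sigma^4V\to\Sn{k+2}$ with the pinch map is surjective on $K(1)$-homology. Note that $H^{k+2}(\Sigma^4V;\Z)=0$.

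Let $S_\bullet$ be a pointed simplicial set with realisation $\Sn k$, regarded as a diagram of discrete spaces. Let $F_n$ be the $2$-connected cover of $\Sigma^2S_n$. We have a levelwise fibre sequence of simplicial spaces
\[
 F_\bullet\to\Sigma^2S_\bullet\to K(\tilde\Z[S_\bullet],2),
\]
where $\tilde\Z$ denotes the reduced free abelian group. Realisation preserves pullbacks over levelwise connected simplicial spaces~\cite[Lem~5.5.6.17]{HA}. Hence $|F_\bullet|$ is the fibre of a map $\Sn{k+2}\to K(\Z,k+2)$. Two further applications give $|\Omega^2F_\bullet|\simeq\Omega^2|F_\bullet|$. The map $g_0$ lifts to $|F_\bullet|$, so its adjoint factors as
\begin{equation}\label{eq:lift}
 \Sigma^2V\to|\Omega^2F_\bullet|\to\Omega^2\Sn{k+2}.
\end{equation}

Let $\mathcal E\to\boldsymbol\Delta^{\mathrm{op}}$ be the left fibration classified by $\Omega^2F_\bullet$, where $\boldsymbol\Delta$ is the simplex category. The simplicial set $\mathcal E$ has the homotopy type $|\Omega^2F_\bullet|$~\cite[Cor~3.3.4.6]{HTT}. By simplicial approximation~\cite{Kan}, the first map in \eqref{eq:lift} is represented by a simplicial map to $\mathcal E$ from an iterated barycentric subdivision of a finite triangulation of $\Sigma^2V$. This subdivision is the nerve of a finite poset $\Lambda$.

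The map $\Lambda\to\mathcal E$ consists of a functor $\Lambda\to\boldsymbol\Delta^{\mathrm{op}}$ and a section of the restriction of $\Omega^2F_\bullet$ to $\Lambda$. Let $B$ be the restriction of $S_\bullet$, and let $e$ be the restriction of its colimit cocone. Let $f$ be the image of the section in $\Omega^2\Sigma^2B$. Then (a) holds because each $\Omega^2F_n$ is connected. By \eqref{eq:lift}, $g$ is the composite of $g_0$ with the split surjection $(\Sigma^2V)_+\wedge\Sn2\to\Sigma^4V$, which gives (b).
\end{proof}

We now take countably many independent copies of this family. Infinite products are a known source of failures of Whitehead's principle; compare the Hilbert cube in~\cite[Sec~6.5.4]{HTT}. We use two standard facts~\cite{HTT,Aoki}. Sheaves of spaces on a finite poset, whose open sets are the up-sets, are the same as functors from the poset to $\mathcal S$. Sheaves on a spectral space are the same as presheaves on its lattice of compact open sets which send the empty set to a point and binary unions to pullbacks.

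\sharpthm*
\begin{proof}
We work in the $\infty$-topos of sheaves on the spectral space $\Lambda^\N$. For $m:\N$, let $X_m$ be the sheaf on $\Lambda^m$ given by
\[
 X_m(\lambda_1,\dots,\lambda_m)=B(\lambda_1)\wedge\dots\wedge B(\lambda_m)\wedge\Sn2 .
\]
Applying $f$ in the last coordinate gives a map from the pullback of $X_m$ to $X_{m+1}$. Let $\pi_m:\Lambda^\N\to\Lambda^m$ be the projection, and put $X\defeq\colim_m\pi_m^*X_m$.

Each $X_m$ is the double suspension of a pointed set. Each transition map is merely null by Lemma~\ref{lem:family}(a), since truncations in a functor category are computed pointwise. Inverse images preserve both properties. By Lemma~\ref{lem:telescope}, $X$ is a $3$-complex which is $n$-connected for every $n$.

We compute the global sections of $X$. The lattice of compact open sets of $\Lambda^\N$ is the increasing union of the lattices of open sets of the $\Lambda^m$. The sheaf $\pi_m^*X_m$ is the sheafification of the left Kan extension of $X_m$ along the inclusion of lattices. Hence $X$ is the sheafification of the presheaf $U\mapsto\colim_mX_m(U)$, where $m$ ranges over the numbers for which $U$ is defined over $\Lambda^m$. This presheaf is already a sheaf, because filtered colimits commute with finite limits. Thus
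\[
 \Gamma(X)\simeq\colim_m\ \lim_{\Lambda^m}X_m .
\]

If $X$ were contractible, the composite $\Sn2=X_0\to X_m$ would therefore be null-homotopic in $\mathrm{Fun}(\Lambda^m,\mathcal S_*)$ for some $m$. Composing it with $e$ in each coordinate gives a map between constant diagrams, that is, a map of pointed spaces
\[
 \gamma_m:(|\Lambda|^m)_+\wedge\Sn2\to\Sn{mk+2},
\]
which would be null-homotopic too. However, $\gamma_0$ is the identity. Up to permuting factors, $\gamma_{m+1}$ is the composite of $|\Lambda|_+\wedge\gamma_m$ and $\Sigma^{mk}g$. By Lemma~\ref{lem:family}(b) and the K\"unneth formula, every $\gamma_m$ is surjective on reduced $K(1)$-homology. As this homology is nonzero for spheres, no $\gamma_m$ is null-homotopic. Hence $X$ is not contractible.

If $\Omega X$ were a set, then $X$ would be a simply connected $1$-type, and thus contractible.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

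Whether a presented $\infty$-group is a set is decided by its fundamental groups, or equivalently by one homomorphism of abelian groups. More generally, consider the statement that every $d$-complex which is $n$-connected for all $n$ is contractible. It is a theorem of book HoTT for $d\le2$. For $d\ge3$ it fails in an $\infty$-topos, and so it cannot be proved in any type theory which is sound for the $\infty$-topos semantics of~\cite{Shulman,LumShu}.

The $3$-cells of our counterexample are attached along maps for which no combinatorial description is given. We do not know the least dimension, if there is one, in which the statement fails for realisations of semisimplicial sets.

Kraus and Altenkirch~\cite{KA} suspected that their question might be tied to the problem of semisimplicial types. W\"arn's proof for free groups does not need them, and neither does our proof for arbitrary presentations. It does use nerves of unbounded dimension, but it only ever realises them as $1$-types. Proposition~\ref{prop:KT} and Lemma~\ref{lem:A} are not specific to presentations, and it would be interesting to know which other coherence problems with set-level input they solve.

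\begin{thebibliography}{99}

\bibitem{Adams55} J.~F. Adams. A new proof of a theorem of W.~H. Cockcroft. \emph{J. London Math. Soc.} 30, 1955.

\bibitem{Adams66} J.~F. Adams. On the groups $J(X)$, IV. \emph{Topology} 5, 1966.

\bibitem{Alt} T.~Altenkirch. Any colour you like, as long as it's UIP: Semi-simplicial types from weakenings and thinnings. arXiv:2610.29585, 2026.

\bibitem{Aoki} K.~Aoki. Tensor triangular geometry of filtered objects and sheaves. \emph{Math. Z.} 303, 2023.

\bibitem{BM} L.~Bartholdi and R.~Mikhailov. Finite chains of two-complexes and acyclic covers. arXiv:2610.10074, 2026.

\bibitem{BDH} G.~Baumslag, E.~Dyer, and A.~Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16, 1980.

\bibitem{BdJR} U.~Buchholtz, T.~de Jong, and E.~Rijke. Epimorphisms and acyclic types in univalent foundations. \emph{J. Symbolic Logic}; arXiv:2401.14106.

\bibitem{CMO} C.~Champin, S.~Mimram, and \'E.~Oleon. Delooping presented groups in homotopy type theory. arXiv:2405.03264, 2024.

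\bibitem{Howie} J.~Howie. On pairs of 2-complexes and systems of equations over groups. \emph{J. Reine Angew. Math.} 324, 1981.

\bibitem{Kan} D.~M. Kan. On c.s.s.\ complexes. \emph{Amer. J. Math.} 79, 1957.

\bibitem{KT} D.~M. Kan and W.~P. Thurston. Every connected space has the homology of a $K(\pi,1)$. \emph{Topology} 15, 1976.

\bibitem{KA} N.~Kraus and T.~Altenkirch. Free higher groups in homotopy type theory. In \emph{LICS 2018}; arXiv:1805.02069.

\bibitem{KvR} N.~Kraus and J.~von Raumer. A rewriting coherence theorem with applications in homotopy type theory. arXiv:2107.01594, 2021.

\bibitem{LF} D.~R. Licata and E.~Finster. Eilenberg--MacLane spaces in homotopy type theory. In \emph{CSL-LICS 2014}.

\bibitem{LumShu} P.~L. Lumsdaine and M.~Shulman. Semantics of higher inductive types. \emph{Math. Proc. Cambridge Philos. Soc.} 169, 2020.

\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

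\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.

\bibitem{Quillen} D.~Quillen. Higher algebraic $K$-theory I. In \emph{Lecture Notes in Math.} 341. Springer, 1973.

\bibitem{Segal} G.~Segal. Classifying spaces and spectral sequences. \emph{Publ. Math. IH\'ES} 34, 1968.

\bibitem{Shulman} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

\bibitem{SDR} K.~Sojakova, F.~van Doorn, and E.~Rijke. Sequential colimits in homotopy type theory. In \emph{LICS 2020}.

\bibitem{book} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem{Warn} D.~W\"arn. Path spaces of pushouts. arXiv:2402.12339, 2024.

\end{thebibliography}

\end{document}
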